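\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\ii}{{\sf i}}
\newcommand{\bom}{\mathcal{B}_\Omega}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nom}{\textit{Nyq}_\Omega}
\newcommand{\nomab}{\textit{Nyq}_\Omega^{A,B}}
\newcommand{\Lin}{\textit{Lin}_\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\title[Minimal path density along lines and curves]{On the Minimal Path Density for Mobile Sampling along Arbitrary Lines and Curves}
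\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far mobile sensors must travel, per unit volume, in order to sample a bandlimited field stably. For trajectory sets made of arbitrary straight lines we find the exact minimal path density. In dimension $d\geq3$ it is determined, for every compact spectrum $\Omega$, by the one-dimensional projections of the subsets of $\Omega$. For symmetric convex spectra it is always smaller than the optimal density of parallel lines, and the logarithmic Brunn--Minkowski inequality identifies it as $\max_{r>0}|\Omega\cap B_r|/2r$. In the plane, by contrast, parallel lines remain optimal for every convex spectrum. For arbitrary curves with prescribed stability bounds $A$ and $B$, we show that the minimal path density is of order $1/B+(\log (B/A))^{1-d}$.
\end{abstract}
\maketitle

\section{Introduction}

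Sampling theory asks which measurements determine a field, that is, a function of several variables, and how many of them are needed. We write
\[
\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi\ii\ip{\xi}{x}}\,dx
\]
for the Fourier transform. For a compact \emph{spectrum} $\Omega\subset\R^d$ of positive measure, $\bom$ is the space of those $f\in L^2(\R^d)$ for which $\widehat f$ vanishes almost everywhere outside $\Omega$. A set $\Lambda\subset\R^d$ is a \emph{sampling set} for $\bom$ with bounds $A,B>0$ if
\begin{equation}\label{eq:samp}
A\|f\|_2^2\leq\sum_{\lambda\in\Lambda}|f(\lambda)|^2\leq B\|f\|_2^2,\qquad f\in\bom .
\end{equation}
When the sensors are static, the cost of $\Lambda$ is its density, which is at least $|\Omega|$ by Landau's theorem \cite{La}. When the sensors move, samples along a path are cheap, and the cost is the distance travelled per unit volume. This quantity is the \emph{path density} of Unnikrishnan and Vetterli \cite{UV}, who minimized it over certain classes of equispaced lines.

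Our starting point is the work of Gr\"ochenig, Romero, Unnikrishnan and Vetterli \cite{GRUV}. For a symmetric convex body $\Omega$ they proved that the infimum of the path density over all stable sets of \emph{parallel} lines is
\begin{equation}\label{eq:par}
\min_{q\neq0}|\Omega\cap q^\perp|
\end{equation}
\cite[Theorem 3.2]{GRUV}. They also showed that general curves can have arbitrarily small path density, and that prescribing the bounds in \eqref{eq:samp} restores a lower bound of order $(A/B)^{d-1}$ \cite[Proposition 4.1 and Theorem 4.8]{GRUV}. They left two questions open. What is the minimal path density of lines that need not be parallel? And what is the true minimum for general curves with given $A$ and $B$?

Later work has treated spirals \cite{JNR}, as well as parallel lines, dilated convex curves and translated circles in the plane \cite{RUZ}. Sufficient conditions for hypersurfaces were obtained in \cite{JM,JMV}, and length bounds for curves on the sphere and the torus in \cite{EG,Ku}. To our knowledge, neither question has been answered.

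We make two contributions. First, we answer the question on lines (Theorems \ref{th:lines} and \ref{th:convex}). In the plane, no arrangement of lines improves on \eqref{eq:par}. In dimension $d\geq3$ parallel lines are \emph{never} optimal for a symmetric convex body. We determine the optimum for every compact spectrum, and for symmetric convex bodies we evaluate it as
\begin{equation}\label{eq:closed}
\max_{r>0}\frac{|\Omega\cap B_r|}{2r},
\end{equation}
where $B_r$ is the centered ball of radius $r$. For a ball in $\R^3$ this saves one third of the path length. For a ball in $\R^d$ the ratio of \eqref{eq:closed} to \eqref{eq:par} is asymptotic to $\sqrt{\pi/(2d)}$. The evaluation \eqref{eq:closed} uses the logarithmic Brunn--Minkowski inequality, which we quote from the recent preprint \cite{OAI}. For spectra that are symmetric in the coordinate hyperplanes the published case \cite{Sa} suffices, and no other result in this article depends on \cite{OAI}.

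Second, we answer the question on curves up to constant factors. The minimal path density with bounds $A,B$ is of order
\[
\frac1B+\frac{1}{(\log(B/A))^{d-1}}
\]
(Theorem \ref{th:AB}). Thus the dependence on the condition number is logarithmic, and the upper bound $B$ imposes a separate constraint.

The reason for the gain in dimension $d\geq3$ is that generic lines do not meet, so that they can carry independent information. An algebraic model for this is the theorem of Hartshorne and Hirschowitz \cite{HH} on the conditions that general lines impose on polynomials of a given degree. Our proof does not use that theorem. It assigns frequencies to directions by solving a transportation problem, and then moves the lines far into the complex domain until the sampling matrix becomes block diagonal. Degenerations of this kind were used for interpolation at points by Draisma \cite{Dr} and Dumnicki \cite{Du}.

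Section \ref{sec:setup} fixes the setting. Section \ref{sec:lines} treats lines, Section \ref{sec:curves} treats general curves, and Section \ref{sec:conc} lists what remains open. The proofs of three auxiliary lemmas are collected in Section \ref{sec:tech}.

\medskip
\noindent{\bf Notation.} Throughout, $d\geq2$. We write $\|x\|$ for the Euclidean norm, $B_a(x)$ for the closed ball with center $x$ and radius $a$, $B_a=B_a(0)$, and $\Sp$ for the unit sphere. Lebesgue measure in the appropriate dimension is $|\cdot|$, and cardinality is $\#$. For $E\subset\R^d$ and $q\in\R^d$ we set
\[
\cP_qE=\{\ip{\xi}{q}:\xi\in E\}\subset\R .
\]
A convex body is a compact convex set with non-empty interior. A set $K$ is symmetric if $K=-K$, and its support function is $h_K(q)=\sup\cP_qK$. A vector in $\Z^d$ is primitive if its entries have greatest common divisor $1$. For a finite set $X\subset\Z^d$, $\cT(X)$ is the span of the functions $e^{2\pi\ii\ip{k}{x}}$, $k\in X$. Finally, $\sinc t=\sin(\pi t)/(\pi t)$.

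\section{Trajectory sets and stable sampling}\label{sec:setup}

We use the framework of \cite{GRUV}. A \emph{trajectory set} $P$ is a countable family of locally rectifiable curves parametrized by $\R$. We also write $P$ for their union. If $\cM^P(a,x)$ is the total length of $P$ in $B_a(x)$, then the lower and upper path densities are
\[
\ell^-(P)=\liminf_{a\to\infty}\inf_{x}\frac{\cM^P(a,x)}{|B_a|},\qquad
\ell^+(P)=\limsup_{a\to\infty}\sup_{x}\frac{\cM^P(a,x)}{|B_a|}.
\]

\begin{definition}
The class $\nom$ of \emph{stable Nyquist trajectory sets} consists of all $P$ with the following two properties.
\begin{itemize}
\item[\bf(C1)] $P$ contains a uniformly discrete sampling set for $\bom$.
\item[\bf(C2)] For every $x$ and all large $a$, the set $P\cap B_a(x)$ lies on a single curve of length at most $\cM^P(a,x)+o(a^d)$, uniformly in $x$.
\end{itemize}
If the set in {\bf(C1)} satisfies \eqref{eq:samp} with given constants $A,B$, we write $P\in\nomab$.
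\end{definition}

Translating $\Omega$ changes neither the sampling sets nor their bounds. By the Plancherel--P\'olya inequality, the upper estimate in \eqref{eq:samp} always holds with $B=C_\Omega\,\nu(\Lambda)$, where $\nu(\Lambda)$ is the largest number of points of $\Lambda$ in a unit cube.

All our sampling sets will be periodic. For $N>0$ let
\[
X_N=\{k\in\Z^d:(k+[0,1)^d)\cap N\Omega\neq\emptyset\}.
\]
The following lemma is the usual principle of multicoset sampling, see for example \cite{VB}.

\begin{lemma}\label{lem:per}
Let $F\subset\R^d$ be a finite set of points that are distinct modulo $\Z^d$. Suppose that $c>0$ and
\[
\sum_{x\in F}|g(x)|^2\geq c\int_{[0,1]^d}|g|^2,\qquad g\in\cT(X_N).
\]
Then $N(F+\Z^d)$ is a uniformly discrete sampling set for $\bom$ with lower bound $cN^{-d}$.
\end{lemma}

In the opposite direction we use the classical device of localizing with a high power of the sinc function.

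\begin{lemma}\label{lem:peak}
Let $\Lambda$ satisfy \eqref{eq:samp}. Let $G$ be a finite sum of exponentials $c_\xi e^{2\pi\ii\ip{\xi}{x}}$ with $\xi\in K$, and suppose that $K+[-\sigma,\sigma]^d$ lies in a translate of $\Omega$, where $\sigma>0$. Then, for all $z\in\R^d$ and all integers $m\geq1$,
\[
|G(z)|\leq\Big(\frac{|\Omega|B}{\sigma^dA}\Big)^{1/2}\,\sup_{\lambda\in\Lambda}\,|G(\lambda)|\min\Big\{1,\frac{m}{\pi\sigma\|\lambda-z\|_\infty}\Big\}^m .
\]
\end{lemma}

Both lemmas are proved in Section \ref{sec:tech}.

\section{Optimal stable sampling sets composed of arbitrary lines}\label{sec:lines}

Let $\Lin$ be the class of all $P\in\nom$ that consist of straight lines. Fields with spectrum $E$ have $|E|$ degrees of freedom per unit volume. Their restrictions to a line with direction $q$ have only $|\cP_qE|$ degrees of freedom per unit length. If a measure $\mu$ records how the path density is distributed over the directions, this count suggests the following condition.

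\begin{definition}
A finite positive Borel measure $\mu$ on $\Sp$ is \emph{admissible} for $\Omega$ if
\begin{equation}\label{eq:adm}
|E|\leq\int_{\Sp}|\cP_qE|\,d\mu(q)\qquad\text{for every compact }E\subset\Omega .
\end{equation}
We let $\cL(\Omega)$ be the infimum of $\mu(\Sp)$ over all admissible $\mu$.
\end{definition}

The integrand in \eqref{eq:adm} is upper semicontinuous in $q$, because $E$ is compact. By Fubini's theorem, a large multiple of any point mass is admissible. Our main result says that in dimension at least three this count is the only obstruction.

\begin{thm}\label{th:lines}
{\rm(a)} If $d\geq3$ and $\Omega\subset\R^d$ is any compact set of positive measure, then
\[
\inf_{P\in\Lin}\ell^-(P)=\inf_{P\in\Lin}\ell^+(P)=\cL(\Omega).
\]
The infimum is approached by periodic sets of lines.

{\rm(b)} If $\Omega\subset\R^2$ is a convex body with minimal width $w=\min_{\|q\|=1}|\cP_q\Omega|$, then
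\[
\min_{P\in\Lin}\ell^-(P)=\min_{P\in\Lin}\ell^+(P)=w .
\]
The minimum is attained by equispaced parallel lines.
\end{thm}

For a symmetric planar body, $w$ is the number in \eqref{eq:par}. In higher dimensions the comparison is as follows.

\begin{thm}\label{th:convex}
Let $\Omega\subset\R^d$ be a symmetric convex body. Then
\[
{\rm(a)}\quad\cL(\Omega)<\min_{q\neq0}|\Omega\cap q^\perp|,\qquad\qquad
{\rm(b)}\quad\cL(\Omega)=\max_{r>0}\frac{|\Omega\cap B_r|}{2r}.
\]
\end{thm}

Part (b) is the statement that uses \cite{OAI}, or only \cite{Sa} if $\Omega$ is symmetric in the coordinate hyperplanes. For the unit ball of $\R^3$ the minimal path density drops from $\pi$ to $2\pi/3$. For the cube $[-1/2,1/2]^3$ it drops from $1$ to about $0.69$. Part (a) holds for $d=2$ as well, so the assumption $d\geq3$ in Theorem \ref{th:lines}(a) cannot be removed.

\subsection{Regularity of the paths}
Condition {\bf(C2)} will always be checked with the next lemma.

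\begin{lemma}\label{lem:C2}
Suppose that, for large $a$ and uniformly in $x$, the set $P\cap B_a(x)$ is covered by $O(a^{d-1})$ arcs in $B_{2a}(x)$ of total length $\cM^P(a,x)+O(a^{d-1})$. Then $P$ satisfies {\bf(C2)}.
\end{lemma}

\begin{proof}
Any $n$ points in a ball of radius $2a$ can be joined by a closed polygon of length at most $C_d\,a\,n^{1-1/d}$ (see \cite{BHH} or \cite[Lemma 3.3]{GRUV}). Apply this to the endpoints of the arcs, counted with multiplicity. The polygon has an even number of sides and length $O(a^{d-1+1/d})=o(a^d)$. Double every second side. Together with the arcs, this gives a connected multigraph in which every vertex has degree four. An Euler circuit of it is the required curve.
\end{proof}

In particular, a finite union of periodic families of parallel lines satisfies {\bf(C2)}.

\subsection{A lower bound in every dimension}

\begin{proposition}\label{prop:lower}
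If a set of lines $P$ satisfies {\bf(C1)}, then $\ell^-(P)\geq\cL(\Omega)$.
\end{proposition}

\begin{proof}
Assume that $\ell^-(P)<\infty$, and let $\Lambda\subset P$ be as in {\bf(C1)}, with lower bound $A$. Choose $a_n\to\infty$ and $x_n$ with $\cM^P(a_n,x_n)/|B_{a_n}|\to\ell^-(P)$. For a line $p\in P$ let $q_p\in\Sp$ be a direction of $p$, and let $L_p$ be the length of $p\cap B_{a_n}(x_n)$. Along a subsequence, the measures
\[
\mu_n=|B_{a_n}|^{-1}\sum_{p\in P}L_p\,\delta_{q_p}
\]
converge weakly to a measure $\mu$ of mass $\ell^-(P)$. We show that $\mu$ is admissible. Fix a compact set $E\subset\Omega$ with $|E|>0$, and $0<\eps<1/2$. Write $a=a_n$, $U=B_{(1-2\eps)a}(x_n)$ and $U'=B_{(1-\eps)a}(x_n)$.

\emph{Step 1: many fields are seen by $\Lambda\cap U'$.} This step follows Landau \cite{La}. Let $H$ be the compression to $\mathcal B_E$ of multiplication by $1_U$. Then $0\leq H\leq I$, $\tr H=|E||U|$, and
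\[
\tr H-\tr H^2=\int_{\R^d}|\widehat{1_E}(y)|^2\,|U\setminus(U+y)|\,dy=o(a^d)
\]
by dominated convergence. Fix $\eta\in(0,1)$. The eigenvalues below $1-\eta$ have sum at most $\eta^{-1}(\tr H-\tr H^2)$. Hence the span $V$ of the eigenfunctions with eigenvalue at least $1-\eta$ satisfies
\begin{equation}\label{eq:dimV}
\dim V\geq|E||U|-o(a^d).
\end{equation}
Let $\phi$ be a Schwartz function with $\widehat\phi=1$ on $\Omega$. For $f\in V$ we have $f=f*\phi$ and $\int_{\R^d\setminus U}|f|^2\leq\eta\|f\|_2^2$. Therefore
\[
\sum_{\lambda\in\Lambda\setminus U'}|f(\lambda)|^2\leq\|\phi\|_1\int|f(y)|^2\sum_{\lambda\in\Lambda\setminus U'}|\phi(\lambda-y)|\,dy\leq(C\eta+o(1))\|f\|_2^2,
\]
since the inner sum is bounded, and is $o(1)$ uniformly for $y\in U$. We fix $\eta$ so small that, for large $n$,
\begin{equation}\label{eq:seen}
\sum_{\lambda\in\Lambda\cap U'}|f(\lambda)|^2\geq\frac A2\|f\|_2^2,\qquad f\in V.
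\end{equation}

\emph{Step 2: each line carries few conditions.} Let $p$ meet $U'$, and parametrize it as $c_p+tq_p$, where $c_p$ is the midpoint of $p\cap B_a(x_n)$. Then $L_p\geq2\eps a$, and the points of $p\cap U'$ have $|t|\leq L_p/2-\eps a$. Choose a smooth function $\chi_p$ that is supported in $(-L_p/2,L_p/2)$, equals $1$ for $|t|\leq L_p/2-\eps a$, and satisfies $\|\chi_p^{(d+1)}\|_1\leq C(\eps a)^{-d}$. Thus $|\widehat{\chi_p}(s)|\leq C(\eps a)^{-d}|s|^{-d-1}$. For $f\in\mathcal B_E$, the Fourier coefficients of $\chi_p(t)f(c_p+tq_p)$ on $[-L_p/2,L_p/2]$ are
\[
\gamma_{p,m}(f)=\frac1{L_p}\int_E\widehat f(\xi)e^{2\pi\ii\ip{\xi}{c_p}}\,\widehat{\chi_p}\Big(\frac m{L_p}-\ip{\xi}{q_p}\Big)\,d\xi,\qquad m\in\Z .
\]
Call $m$ essential for $p$ if $m/L_p$ is within distance $\eps$ of $\cP_{q_p}E$. For large $n$ we have $1/L_p\leq\eps$, so there are at most $L_p|\cP_{q_p}(E+B_{2\eps})|$ essential indices. The sum of $|\gamma_{p,m}(f)|$ over all other indices is at most $C_\eps a^{-d}\|f\|_2$.

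Suppose that $f\in V$ and that all its essential coefficients vanish, on every line meeting $U'$. Then $|f|\leq C_\eps a^{-d}\|f\|_2$ on $P\cap U'$. Since $\#(\Lambda\cap U')=O(a^d)$, \eqref{eq:seen} forces $f=0$ when $n$ is large. It follows that
\[
\dim V\leq|B_a|\int|\cP_q(E+B_{2\eps})|\,d\mu_n(q).
\]
We combine this with \eqref{eq:dimV} and let $n\to\infty$. By upper semicontinuity,
\[
(1-2\eps)^d|E|\leq\int|\cP_q(E+B_{2\eps})|\,d\mu(q).
\]
Letting $\eps\to0$ gives \eqref{eq:adm}.
\end{proof}

\subsection{The lower bound in the plane}
In the plane a stronger bound holds, because a line is the zero set of a single function. For equispaced families one can use a product of sines; compare \cite{UV,JMV}. To handle arbitrary lines, we first find large discs in which they are equidistributed. Fix a unit normal $u_p$ for each line $p$.

\begin{lemma}\label{lem:hom}
Let $P$ be a set of lines in $\R^2$ with $\ell^-(P)<\infty$. There exist points $x_n$, radii $a_n\to\infty$ and a measure $\mu$ on $\mathbb S^1$ of mass at most $\ell^-(P)$ with the following property. Let $P_n$ be the set of lines that meet $B_{a_n}(x_n)$, and write them as $p=\{x:\ip{x-x_n}{u_p}=a_ns_{p,n}\}$. Then $P_n$ is finite, and
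\[
\nu_n:=a_n^{-1}\sum_{p\in P_n}\delta_{(u_p,s_{p,n})}\longrightarrow\mu\otimes ds
\qquad\text{weakly on }\mathbb S^1\times[-1,1].
\]
\end{lemma}

The proof is in Section \ref{sec:hom}.

\begin{proposition}\label{prop:plane}
Let $\Omega\subset\R^2$ be a convex body with minimal width $w$. If a set of lines $P$ satisfies {\bf(C1)}, then $\ell^-(P)\geq w$.
\end{proposition}

\begin{proof}
Suppose that $\ell^-(P)<w$, and apply Lemma \ref{lem:hom}. There is $\theta<1$ such that $\#P_n\leq2\theta wa_n$ for large $n$. Define $G_n$ by
\[
G_n(x_n+a_ny)=\prod_{p\in P_n}2\sin\frac\pi2\big(\ip{y}{u_p}-s_{p,n}\big).
\]
This function vanishes on $P\cap B_{a_n}(x_n)$, and $|G_n|\leq4^{wa_n}$.

We may assume that $0$ is an interior point of $\Omega$. Since $h_{\Omega-\Omega}\geq w$ on the unit circle, $\Omega-\Omega$ contains $B_w$. Hence $\Omega$ contains a segment of length $w$ in every direction. The factor of $G_n$ that belongs to $p$ has the frequencies $\pm u_p/(4a_n)$, and these lie in a translate of $(2wa_n)^{-1}\Omega$. By convexity, the frequencies of $G_n$ lie in a translate of $\theta\Omega$. So Lemma \ref{lem:peak} applies to $G_n$, with any fixed $\sigma$ such that $[-\sigma,\sigma]^2\subset(1-\theta)\Omega$.

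The function $\Gamma(t)=\log|2\sin(\pi t/2)|$ has period $2$ and mean zero, and
\[
a_n^{-1}\log|G_n(x_n+a_ny)|=\int\Gamma(\ip yu-s)\,d\nu_n(u,s).
\]
Replace $\Gamma$ by the uniformly continuous majorant $\max\{\Gamma,-T\}$, let $n\to\infty$, and then let $T\to\infty$. This shows that, for every fixed $R$,
\begin{equation}\label{eq:Gup}
\sup_{\|y\|\leq R}|G_n(x_n+a_ny)|\leq e^{o(a_n)} .
\end{equation}
On the other hand, $\int_{B_{1/2}}\Gamma(\ip yu-s)\,dy$ is a continuous function of $(u,s)$ whose integral against $\mu\otimes ds$ is zero. Hence there are points $z_n\in B_{a_n/2}(x_n)$ with
\begin{equation}\label{eq:Glow}
|G_n(z_n)|\geq e^{-o(a_n)} .
\end{equation}

We use Lemma \ref{lem:peak} with $z=z_n$ and $m=\lfloor\beta a_n\rfloor$, where $\beta=\pi\sigma/(3e)$. Fix $R>1$ with $R^\beta>4^w$, and let $\lambda=x_n+a_ny$ be a sampling point. If $\|y\|\leq1$, then $G_n(\lambda)=0$. Otherwise $\|\lambda-z_n\|_\infty\geq a_n\|y\|/3$, so the corresponding term in the lemma is at most $|G_n(\lambda)|(e\|y\|)^{-m}$. For $\|y\|\leq R$ this is at most $e^{o(a_n)-m}$, by \eqref{eq:Gup}. For $\|y\|>R$ it is at most $4^{wa_n}(eR)^{-m}\leq Re^{-m}$. Thus $|G_n(z_n)|\leq e^{-\beta a_n+o(a_n)}$, which contradicts \eqref{eq:Glow}.
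\end{proof}

\subsection{Reduction to a matching problem}
We turn to the construction of good sets of lines. The first step converts \eqref{eq:adm} into an approximate form of Hall's marriage condition.

\begin{proposition}\label{prop:hall}
Let $\mu$ be admissible for $\Omega$, and let $\eps>0$. There are primitive vectors $v_1,\dots,v_J\in\Z^d$ and numbers $m_j\geq0$ with $\sum_jm_j=(1+\eps)\mu(\Sp)$ such that, for all large $N$,
\[
\#Y\leq\sum_{j=1}^J\frac{m_jN^{d-1}}{\|v_j\|}\,\#\cP_{v_j}Y+2\eps N^d\qquad\text{for every }Y\subset X_N .
\]
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $|(\Omega+B_{2\delta})\setminus\Omega|\leq\eps$. Let $\varphi\geq0$ be a continuous radial function with support in $B_\delta$ and integral $1$. Let $\rho(s)$ be its integral over a hyperplane at distance $|s|$ from the origin, and put
\[
\tilde\rho=\rho+\frac{\eps}{4\delta}1_{[-2\delta,2\delta]},\qquad\text{so that}\quad\int\tilde\rho=1+\eps .
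\]
Choose $\eta\in(0,\delta)$ such that $|\rho(s)-\rho(s')|\leq\eps/(8\delta)$ whenever $|s-s'|\leq\eta$. Since rational directions are dense, we can partition $\Sp$ into Borel sets $U_1,\dots,U_J$ and find primitive vectors $v_j$ such that
\[
\big|\ip{\xi}{q-v_j/\|v_j\|}\big|\leq\eta\qquad(\xi\in\Omega,\ q\in U_j).
\]
Set $m_j=(1+\eps)\mu(U_j)$.

For $t\in\Z$, the set $\{k\in\Z^d:\ip k{v_j}=t\}$ is a translate of a $(d-1)$-dimensional lattice of covolume $\|v_j\|$. Comparing a Riemann sum with its integral gives
\[
\frac{\|v_j\|}{N^{d-1}}\sum_{\ip k{v_j}=t}\varphi(\xi-k/N)=\rho\Big(\frac{\ip\xi{v_j}-t/N}{\|v_j\|}\Big)+o(1)
\]
as $N\to\infty$, uniformly in $\xi$ and $t$. The left side vanishes if the argument of $\rho$ lies outside $[-\delta,\delta]$. Given $Y\subset X_N$, define
\[
g(\xi)=N^{-d}\sum_{k\in Y}\varphi(\xi-k/N),\qquad
g_j(s)=\frac1{N\|v_j\|}\sum_{t\in\cP_{v_j}Y}\tilde\rho\Big(s-\frac t{N\|v_j\|}\Big).
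\]
Let $N$ be large, independently of $Y$. The preceding estimates show that $g(\xi)\leq g_j(\ip\xi q)$ for $\xi\in\Omega$ and $q\in U_j$. So the compact sets $E_\tau=\{\xi\in\Omega:g(\xi)\geq\tau\}$ satisfy $\cP_qE_\tau\subset\{g_j\geq\tau\}$ for $q\in U_j$. We apply \eqref{eq:adm} to $E_\tau$ and integrate over $\tau>0$:
\[
\int_\Omega g\leq\sum_j\mu(U_j)\int_\R g_j=\sum_j\frac{m_j\,\#\cP_{v_j}Y}{N\|v_j\|}.
\]
Finally, for large $N$ we have $g\leq2$, and $g$ is supported in $\Omega+B_{2\delta}$. Hence $N^{-d}\#Y=\int_{\R^d}g\leq\int_\Omega g+2\eps$.
\end{proof}

\subsection{Lines in general position}
Fix $\alpha\in\R^d$ such that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over the rationals. We shall twice use the following fact: if a matrix depends holomorphically on $x\in\C^n$ and has rank at least $r$ at one point, then it has rank at least $r$ at some real point. Indeed, a non-zero entire function cannot vanish on all of $\R^n$.

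The next proposition is the key step, and it is the only place where $d\geq3$ is needed.

\begin{proposition}\label{prop:generic}
Let $d\geq3$ and $v_1,\dots,v_J\in\Z^d\setminus\{0\}$. Let $X\subset\Z^d\cap[-M,M]^d$, where $M\geq1$. Suppose that positive integers $n_j$ and a number $\Delta\geq0$ satisfy
\[
\#Y\leq\sum_jn_j\,\#\cP_{v_j}Y+\Delta\qquad\text{for every }Y\subset X .
\]
Then there are lines $x_{j,r}+\R v_j$ in $\R^d$, where $1\leq j\leq J$ and $0\leq r<n_j$, such that the space of $g\in\cT(X)$ vanishing on all of them has dimension at most $\Delta+CM^{d-1}$. The constant $C$ depends only on $v_1,\dots,v_J$.
\end{proposition}

\begin{proof}
A polynomial $\sum_kc_ke^{2\pi\ii\ip kx}$ vanishes on these lines if and only if
\begin{equation}\label{eq:system}
\sum_{k\in X,\ \ip k{v_j}=t}c_k\,e^{2\pi\ii\ip k{x_{j,r}}}=0\qquad\text{for all }j,r,t .
\end{equation}
It suffices to find complex points $x_{j,r}$ for which this linear system has rank at least $\#X-\Delta-CM^{d-1}$.

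\emph{Step 1: assigning frequencies to directions.} Since $d\geq3$, for $i<j$ there is $b_{ij}\in\Z^d\setminus\{0\}$ orthogonal to both $v_i$ and $v_j$. Choose $y_1,\dots,y_J\in\R^d$ with $\ip{y_i-y_j}{b_{ij}}\neq0$ for all $i<j$.

Regard each pair $(j,t)$ as a slot of capacity $n_j$, and allow $k$ to be placed in any of the slots $(j,\ip k{v_j})$. By the defect form of Hall's theorem, a subset $X'\subset X$ with $\#X'\geq\#X-\Delta$ can be placed within the capacities. Among all such placements $\iota:X'\to\{1,\dots,J\}$, choose one that maximizes $\sum_{k\in X'}\ip k{y_{\iota(k)}}$. This is a transportation problem with integer capacities, so $\iota$ is also optimal among fractional placements (see \cite{Sch} for both facts). Linear programming duality provides real numbers $\psi(k)$ and $\phi_j(t)$ such that
\begin{equation}\label{eq:dual}
\ip k{y_j}\leq\psi(k)+\phi_j(\ip k{v_j})\qquad(k\in X',\ 1\leq j\leq J),
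\end{equation}
with equality for $j=\iota(k)$.

\emph{Step 2: ties are rare.} If equality holds in \eqref{eq:dual} for two indices $i<j$, then
\[
\ip k{y_i-y_j}=\phi_i(\ip k{v_i})-\phi_j(\ip k{v_j}).
\]
Along a progression $k+\Z b_{ij}$ the right side is constant, while the left side is injective. So each such progression contains at most one tie between $i$ and $j$. Only $O(M^{d-1})$ of these progressions meet $[-M,M]^d$. Removing all ties leaves a set $X''\subset X'$ with $\#X''\geq\#X'-CM^{d-1}$, on which \eqref{eq:dual} is strict for $j\neq\iota(k)$.

\emph{Step 3: degeneration.} Put $x_{j,r}=r\alpha-\ii\tau y_j/(2\pi)$ with $\tau>0$. In the matrix of \eqref{eq:system}, keep the columns $k\in X''$ and the rows $(j,r,t)$ with $t\in\cP_{v_j}X''$. Multiply column $k$ by $e^{-\tau\psi(k)}$ and row $(j,r,t)$ by $e^{-\tau\phi_j(t)}$. The non-zero entries become
\[
e^{2\pi\ii r\ip k\alpha}\exp\Big(\tau\big[\ip k{y_j}-\psi(k)-\phi_j(t)\big]\Big),\qquad t=\ip k{v_j}.
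\]
As $\tau\to\infty$, this tends to $e^{2\pi\ii r\ip k\alpha}$ if $j=\iota(k)$, and to $0$ otherwise. The limit matrix is block diagonal, with one block for each slot $(j,t)$. That block is a Vandermonde matrix with $n_j$ rows and at most $n_j$ columns, and its nodes $e^{2\pi\ii\ip k\alpha}$ are distinct. Hence the limit has rank $\#X''$, and so does the matrix for large $\tau$.
\end{proof}

A few more lines remove the remaining kernel.

\begin{lemma}\label{lem:clean}
Let $V\subset\cT(X)$ be a subspace of dimension $m$. There are at most $2m^{1-1/d}$ lines, each parallel to a coordinate axis, such that no non-zero element of $V$ vanishes on all of them.
\end{lemma}

\begin{proof}
Let $m\geq1$, and order the frequencies by the value of $\ip k\alpha$. By Gaussian elimination, $V$ has a basis $g_1,\dots,g_m$ with distinct highest frequencies $k_1,\dots,k_m$ and leading coefficients $1$. For some coordinate vector $e_i$, the numbers $\ip{k_l}{e_i}$ take at least $m^{1/d}$ values. As $\tau\to\infty$,
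\[
e^{-\tau\ip{k_l}\alpha}\,g_l\big(se_i-\ii\tau\alpha/(2\pi)\big)\longrightarrow e^{2\pi\ii s\ip{k_l}{e_i}} .
\]
Thus the map that sends $g\in V$ to the polynomial $s\mapsto g(x+se_i)$ has rank at least $m^{1/d}$ for some complex $x$, and hence for some real $x$. Its kernel has dimension $m'\leq m-m^{1/d}$. By concavity,
\[
(m')^{1-1/d}\leq m^{1-1/d}-(1-1/d)\leq m^{1-1/d}-1/2 .
\]
The lemma follows by induction on $m$.
\end{proof}

\subsection{Upper bounds for the path density}

\begin{proof}[Proof of Theorem \ref{th:lines}]
(a) By Proposition \ref{prop:lower}, only the upper bound remains. Let $\mu$ be admissible and $\eps>0$, and take $v_j$ and $m_j$ from Proposition \ref{prop:hall}. For large $N$ we apply Proposition \ref{prop:generic} with
\[
X=X_N,\qquad M=O(N),\qquad n_j=\big\lfloor m_jN^{d-1}/\|v_j\|\big\rfloor+1,\qquad\Delta=2\eps N^d .
\]
We then apply Lemma \ref{lem:clean} to the space of polynomials that vanish on the resulting lines. Altogether we get a finite union of lines $W$ on which no non-zero element of $\cT(X_N)$ vanishes. Since $\cT(X_N)$ is finite-dimensional, some finite set $F\subset W$ satisfies the hypothesis of Lemma \ref{lem:per}. So the periodic set of lines $P=N(W+\Z^d)$ satisfies {\bf(C1)}. It satisfies {\bf(C2)} by Lemma \ref{lem:C2}.

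For primitive $v$, the family $N(x+\R v+\Z^d)$ has path density $\|v\|N^{1-d}$. Therefore
\[
\ell^+(P)\leq N^{1-d}\Big(\sum_jn_j\|v_j\|+2\big(2\eps N^d+O(N^{d-1})\big)^{1-1/d}\Big).
\]
As $N\to\infty$, the right side tends to $(1+\eps)\mu(\Sp)+2(2\eps)^{1-1/d}$. Since $\eps$ and $\mu$ were arbitrary, (a) follows.

(b) The lower bound is Proposition \ref{prop:plane}. After a rotation, $\Omega$ lies in a rectangle with sides $w$ and $w'$ parallel to the axes. The lattice $w^{-1}\Z\times(w')^{-1}\Z$ is a sampling set. It lies on the lines $w^{-1}\Z\times\R$, which have path density $w$.
\end{proof}

\subsection{Symmetric convex spectra}
We first reduce \eqref{eq:adm} to convex test sets. The Brascamp--Lieb--Luttinger inequality \cite{BLL} states, in particular, that for sets $I_j\subset\R$ of finite measure and vectors $q_j\in\R^d$, $1\leq j\leq n$, the volume of $\{\xi:\ip\xi{q_j}\in I_j\text{ for all }j\}$ does not decrease when each $I_j$ is replaced by the centered interval of the same measure.

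\begin{lemma}\label{lem:sym}
Let $\Omega$ be a symmetric convex body. Then $\mu$ is admissible if and only if $|K|\leq2\int h_K\,d\mu$ for all symmetric convex bodies $K\subset\Omega$.
\end{lemma}

\begin{proof}
Necessity is clear. For the converse, let $E\subset\Omega$ be compact with $|E|>0$, and put
\[
K=\big\{\xi:|\ip\xi q|\leq\tfrac12|\cP_qE|\text{ for all }q\in\Sp\big\}.
\]
This set is symmetric, convex and compact, and $2h_K(q)\leq|\cP_qE|\leq2h_\Omega(q)$. In particular $K\subset\Omega$. By Lindel\"of's theorem, $K$ is the intersection of countably many of its defining slabs, and we include the $d$ coordinate slabs among them. Every finite intersection of these slabs has volume at least $|E|$, by the inequality just quoted. Hence $|E|\leq|K|\leq2\int h_K\,d\mu\leq\int|\cP_qE|\,d\mu$.
\end{proof}

The logarithmic Brunn--Minkowski inequality states that, for symmetric convex bodies $K,L\subset\R^d$ and $0\leq t\leq1$,
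\begin{equation}\label{eq:logBM}
\big|\{\xi:\ip\xi q\leq h_L(q)^{1-t}h_K(q)^t\text{ for all }q\in\Sp\}\big|\geq|L|^{1-t}|K|^t .
\end{equation}
It was conjectured in \cite{BLYZ}. For bodies that are \emph{unconditional}, that is, symmetric in the coordinate hyperplanes, see \cite{Sa}. The general case is the main theorem of \cite{OAI}.

\begin{proof}[Proof of Theorem \ref{th:convex}]
(a) Rotate so that the smallest central section is $\Omega\cap e_d^\perp$, and call its volume $\rho$. By the Brunn--Minkowski inequality, all sections parallel to it have volume at most $\rho$. For small $\eps>0$ let
\[
q_\pm=(\cos\eps)e_d\pm(\sin\eps)e_1,\qquad\mu=\tfrac12\rho\cos\eps\,(\delta_{q_+}+\delta_{q_-}).
\]
The mass of $\mu$ is less than $\rho$, and we claim that $\mu$ is admissible. Let $K\subset\Omega$ be a symmetric convex body, let $h=h_K(e_d)$, and let $K_t$ be the section of $K$ at height $t$. We have
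\[
2\int h_K\,d\mu=\rho\cos\eps\,\big(h_K(q_+)+h_K(q_-)\big)\geq2\rho h\cos^2\eps ,
\]
so we may assume that $|K|>2\rho h\cos^2\eps$. Then $\int_0^h(\rho-|K_t|)\,dt<\rho h\sin^2\eps$. Hence $|K_t|\geq\rho/2$ for some $t\geq h(1-2\sin^2\eps)$. As $\Omega$ is bounded, this section has width at least $b$ in the direction $e_1$, where $b>0$ depends only on $\Omega$. It follows that $h_K(q_+)+h_K(q_-)\geq2t\cos\eps+b\sin\eps$. Thus
\[
2\int h_K\,d\mu\geq2\rho h+\rho b\eps-O(\eps^2)\geq2\rho h\geq|K|
\]
for small $\eps$, uniformly in $K$. Lemma \ref{lem:sym} proves the claim.

(b) Let $V(r)=|\Omega\cap B_r|$. Choose $r$ to maximize $V(r)/r$, and put $L=\Omega\cap B_r$. Testing \eqref{eq:adm} with $E=L$ gives $\cL(\Omega)\geq|L|/(2r)$.

For the converse, let $\varrho$ be the radial function of $\Omega$, and let $dq$ be surface measure on $\Sp$. Then $V(r)=\frac1d\int\min\{\varrho,r\}^d\,dq$. Comparing the one-sided derivatives of $V$ at the maximum point with $V(r)/r$ gives
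\[
r^d\int_{\varrho>r}dq\leq|L|\leq r^d\int_{\varrho\geq r}dq .
\]
So there is $c\in[0,1]$ such that $\theta=1_{\{\varrho>r\}}+c1_{\{\varrho=r\}}$ satisfies $r^d\int\theta\,dq=|L|$. The measure $d\mu=\frac12r^{d-1}\theta\,dq$ has mass $|L|/(2r)$. We show that it is admissible.

Let $K\subset\Omega$ be a symmetric convex body. The set on the left of \eqref{eq:logBM} is contained in $\Omega$, and its radial function is at most $h_L^{1-t}h_K^t\leq r(h_K/r)^t$. Therefore
\[
|L|^{1-t}|K|^t\leq\frac1d\int_{\Sp}\min\{\varrho,\,r(h_K/r)^t\}^d\,dq ,
\]
with equality at $t=0$. We take right derivatives at $t=0$, and use $\min\{0,x\}\leq cx$ on the set $\{\varrho=r\}$. This gives
\[
\log\frac{|K|}{|L|}\leq\int_{\Sp}\log\frac{h_K}r\;\frac{r^d\theta\,dq}{|L|}.
\]
The measure on the right is a probability measure. By Jensen's inequality, $|K|\leq r^{d-1}\int h_K\theta\,dq=2\int h_K\,d\mu$. Lemma \ref{lem:sym} completes the proof.

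It remains to explain why \cite{Sa} suffices when $\Omega$ is unconditional. In that case $L$ is unconditional and $\mu$ is invariant under coordinate reflections. By Blaschke's selection theorem, $\Phi(K)=|K|-2\int h_K\,d\mu$ attains its maximum over the non-empty symmetric compact convex sets $K\subset\Omega$. Since
\[
\Phi(\conv(K\cup K'))+\Phi(K\cap K')\geq\Phi(K)+\Phi(K'),
\]
the convex hull of two maximizers is again a maximizer. So there is an unconditional maximizer $K$. If $|K|=0$, then $\Phi(K)\leq0$ trivially. Otherwise the argument above, applied to the unconditional pair $K,L$, gives $\Phi(K)\leq0$.
\end{proof}

\section{Arbitrary trajectory sets with given stability parameters}\label{sec:curves}

We now allow arbitrary curves and prescribe the bounds in \eqref{eq:samp}.

\begin{thm}\label{th:AB}
Let $\Omega\subset\R^d$ be a compact set with non-empty interior. There is $C=C(\Omega)>1$ such that, whenever $B\geq C$ and $B/A\geq C$,
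\[
\frac1C\Big(\frac1B+\frac1{\log^{d-1}(B/A)}\Big)\leq\inf_{P\in\nomab}\ell^-(P)\leq\inf_{P\in\nomab}\ell^+(P)\leq C\Big(\frac1B+\frac1{\log^{d-1}(B/A)}\Big).
\]
\end{thm}

\subsection{Gaps and clusters}
The lower bound holds for all $A$ and $B$, with explicit constants. As in \cite{GRUV}, its first part comes from a bound on the gaps of a sampling set. Lemma \ref{lem:peak} replaces the gap estimate of \cite{IP} used there, which is linear in $B/A$. The second part uses $B$ to limit the number of samples in a small set; see \cite{EG,Ku} for related arguments.

\begin{proposition}\label{prop:ABlower}
If $\Omega$ contains a translate of $[-\sigma,\sigma]^d$, then every $P\in\nomab$ satisfies
\[
\ell^-(P)\geq\frac1{\sqrt d}\bigg(\frac{\pi\sigma}{e\big(2+\log\frac{|\Omega|B}{\sigma^dA}\big)}\bigg)^{d-1}
\qquad\text{and}\qquad
\ell^-(P)\geq\Big(\frac4{\pi^2}\Big)^d\frac{\sigma^{d-1}|\Omega|}B .
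\]
\end{proposition}

\begin{proof}
Let $\Lambda\subset P$ satisfy \eqref{eq:samp}. Put $\kappa=|\Omega|B/(\sigma^dA)$, $m=\lfloor\frac12\log\kappa\rfloor+1$ and $R=em/(\pi\sigma)$. If $\Lambda$ missed a cube $z+[-R,R]^d$, then Lemma \ref{lem:peak} with $G=1$ would give $1\leq\kappa^{1/2}e^{-m}<1$. Hence $P+[-R,R]^d=\R^d$.

We now use \cite[Proposition 4.6]{GRUV}: if $P$ satisfies {\bf(C2)} and $P+E=\R^d$ for a convex body $E$ with $0$ in its interior, then $\ell^-(P)\geq1/\Delta_E$, where $\Delta_E$ is the largest volume of a hyperplane projection of $E$. For $E=[-R,R]^d$ we have $\Delta_E=\sqrt d\,(2R)^{d-1}$. This gives the first estimate.

The function $\prod_i\sinc(\sigma x_i)$ has squared norm $\sigma^{-d}$, and it is at least $(2/\pi)^d$ on the centered cube of side $1/\sigma$. Applying \eqref{eq:samp} to its modulated translates shows that each translate of this cube contains at most $(\pi^2/4)^d\sigma^{-d}B$ points of $\Lambda$. A curve of length $L$ is covered by at most $\sigma L+1$ such cubes. So {\bf(C2)} yields
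\[
\#(\Lambda\cap B_a(x))\leq(\pi^2/4)^d\sigma^{1-d}B\,\big(\cM^P(a,x)+o(a^d)\big).
\]
By Landau's theorem \cite{La}, the left side is at least $(|\Omega|-o(1))|B_a|$, uniformly in $x$. The second estimate follows.
\end{proof}

\subsection{Sparse curves with controlled stability}
To match these bounds we use widely spaced graphs that carry a sheared product of Cantor sets. The Cantor structure keeps the curves short and the lower bound only exponentially small. The shear spreads the samples evenly along the curves, which controls the upper bound.

\begin{lemma}\label{lem:cantor}
Let $n=2^m$, $0<\kappa\leq1/4$ and $T_\kappa=\{\sum_{l=1}^m\epsilon_l\kappa^l:\epsilon_l\in\{0,1\}\}$. If $g(t)=\sum_{k=0}^{n-1}c_ke^{2\pi\ii kt}$ and $t_0\in\R$, then
\[
\|g\|_\infty\leq n\kappa^{-2n}\max_{t\in T_\kappa}|g(t_0+t)| .
\]
\end{lemma}

\begin{proof}
We may take $t_0=0$. Fix $t\in T_\kappa\subset[0,1/3]$. Exactly $2^{m-l}$ points $t'\in T_\kappa$ have digits that first differ from those of $t$ at place $l$. For these, $|t-t'|\geq\frac23\kappa^l$, and so $|e^{2\pi\ii t}-e^{2\pi\ii t'}|\geq2\kappa^l$. Hence each of the $n$ Lagrange polynomials for the nodes $e^{2\pi\ii t}$, $t\in T_\kappa$, is bounded on the unit circle by $\prod_l\kappa^{-l2^{m-l}}\leq\kappa^{-2n}$.
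\end{proof}

\begin{proposition}\label{prop:curve}
There is $C_1=C_1(\Omega)$ with the following property. For all integers $m,r\geq1$ and $n=2^m$, there is a trajectory set $P$ with $\ell^+(P)\leq C_1n^{1-d}$ that belongs to $\nomab$ for $A=re^{-C_1n}$ and $B=C_1rn^{d-1}$.
\end{proposition}

\begin{proof}
Assume that $\Omega\subset[0,s)^d$ and put $N=n/s$, so that $X_N\subset\{0,\dots,n-1\}^d$. Let $D=2^d$. Each number $j/n^d$ with $0\leq j<n^d$ has a unique expansion in base $D$,
\[
\frac j{n^d}=\sum_{l=1}^mD^{-l}\sum_{i=1}^d2^{i-1}\epsilon_{l,i},\qquad\epsilon_{l,i}\in\{0,1\}.
\]
Define
\[
z_j=\Big(\frac j{n^d},\ \sum_{l=1}^mD^{-2l}\epsilon_{l,2},\ \dots,\ \sum_{l=1}^mD^{-2l}\epsilon_{l,d}\Big)\in[0,1)^d ,
\]
and let $F$ be the set of these points. Let $\gamma$ be the polygonal arc through $z_0=0,z_1,\dots,z_{n^d-1},e_1$, and set $P=N(\gamma+\Z^d)$. The translates of $\gamma$ join up to form disjoint graphs over the first coordinate axis.

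\emph{Path density.} For fewer than $D^l$ values of $j$, the expansions of $j/n^d$ and $(j+1)/n^d$ first differ at place $l$. In such a step, each of the last $d-1$ coordinates changes by at most $2D^{-2l}$. Including the final segment, the length of $\gamma$ is at most
\[
1+2(d-1)\sum_{l\geq1}D^{-l}+2(d-1)D^{-2}\leq3 .
\]
Thus $\ell^+(P)\leq3N^{1-d}$. To verify {\bf(C2)}, keep the parts of $P$ in the cubes $N(k+[0,1]^d)$ that meet $B_a(x)$. They form $O(a^{d-1})$ arcs, one for each row of cubes. Only $O(a^{d-1})$ of these cubes are not contained in the ball, so Lemma \ref{lem:C2} applies.

\emph{Stability.} Fix the digits $\epsilon_{l,i}$ with $i\geq2$, and let the digits $\epsilon_{l,1}$ vary. The first coordinate of $z_j$ then runs through a translate of $T_{1/D}$. The other coordinates stay at a point of $(T_{1/D^2})^{d-1}$, and every such point occurs. Applying Lemma \ref{lem:cantor} in the first variable, and then in each of the others, gives
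\[
\|g\|_\infty\leq(nD^{4n})^d\max_F|g|,\qquad g\in\cT(X_N).
\]
So $F$ satisfies the hypothesis of Lemma \ref{lem:per} with $c=(nD^{4n})^{-2d}$.

Now replace each $z_j$ by $r$ distinct points of $\gamma$ near $z_j$. If they are close enough to $z_j$, then by continuity the new set $F'$ satisfies the same hypothesis with the constant $rc/2$. Thus $\Lambda=N(F'+\Z^d)\subset P$ has lower bound $rcN^{-d}/2\geq re^{-C_1n}$. On each graph the points of $N(F+\Z^d)$ have equispaced first coordinates, with spacing $n^{1-d}/s$. A unit cube meets a bounded number of graphs. Hence $\nu(\Lambda)\lesssim rn^{d-1}$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:AB}]
The lower bound follows from Proposition \ref{prop:ABlower}. For the upper bound, let $n$ be the largest power of $2$ with
\[
2C_1n^{d-1}\leq B\qquad\text{and}\qquad2C_1n^{d-1}e^{C_1n}\leq B/A .
\]
If $C$ is large enough, such an $n\geq2$ exists. Put $r=\lceil Ae^{C_1n}\rceil$. Then $re^{-C_1n}\geq A$, and $C_1rn^{d-1}\leq C_1n^{d-1}(1+Ae^{C_1n})\leq B$. So the set $P$ of Proposition \ref{prop:curve} belongs to $\nomab$. By the maximality of $n$,
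\[
\ell^+(P)\leq C_1n^{1-d}\lesssim\frac1B+\frac1{\log^{d-1}(B/A)}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

We have found the minimal path density of arbitrary straight lines for all compact spectra in dimension $d\geq3$, and for all convex spectra in the plane. The first case rewards the use of several directions, while the second does not. For general curves we have found the order of the minimal path density as a function of both stability parameters.

Three points remain open. Theorem \ref{th:AB} determines the constrained minimum only up to factors depending on $\Omega$, and we do not know its exact value. For non-convex planar spectra, Proposition \ref{prop:lower} still applies, but we have no formula for the optimum. Finally, the lines in Theorem \ref{th:lines}(a) come from a genericity argument, which gives no useful estimate of their stability bounds.

\section{Proofs of the auxiliary lemmas}\label{sec:tech}

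\subsection{Periodic sampling sets. Proof of Lemma \ref{lem:per}}
For $f\in\bom$ and $\theta\in[0,1)^d$ put
\[
g_\theta(x)=\sum_{k\in X_N}\widehat f\Big(\frac{k+\theta}N\Big)e^{2\pi\ii\ip kx}.
\]
By Fourier inversion, $f(N(x+j))=N^{-d}\int_{[0,1)^d}g_\theta(x)e^{2\pi\ii\ip\theta{x+j}}\,d\theta$ for $j\in\Z^d$. Parseval's identity gives
\begin{align*}
\sum_{x\in F}\sum_{j\in\Z^d}|f(N(x+j))|^2&=N^{-2d}\int_{[0,1)^d}\sum_{x\in F}|g_\theta(x)|^2\,d\theta\\
&\geq cN^{-2d}\int_{[0,1)^d}\sum_{k\in X_N}\Big|\widehat f\Big(\frac{k+\theta}N\Big)\Big|^2d\theta=cN^{-d}\|f\|_2^2 .
\end{align*}
The set $N(F+\Z^d)$ is uniformly discrete because $F$ is finite, and so it also has an upper bound. \qed

\subsection{Localization. Proof of Lemma \ref{lem:peak}}
Let
\[
H_m(x)=\prod_{i=1}^d\sinc\big(\sigma(x_i-z_i)/m\big)^m .
\]
This function has spectrum in $[-\sigma/2,\sigma/2]^d$, and $H_m(z)=1$. Moreover $|H_m(x)|\leq\min\{1,m/(\pi\sigma\|x-z\|_\infty)\}^m$ and $\|H_1\|_2^2=\sigma^{-d}$. Both $H_1$ and $f=GH_mH_1$ have spectra in translates of $\Omega$, so both satisfy \eqref{eq:samp}. Consequently
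\[
|G(z)|^2=|f(z)|^2\leq|\Omega|\|f\|_2^2\leq\frac{|\Omega|}A\sup_\Lambda|GH_m|^2\sum_{\lambda\in\Lambda}|H_1(\lambda)|^2\leq\frac{|\Omega|B}{\sigma^dA}\sup_\Lambda|GH_m|^2 .
\]
This is the claimed estimate. \qed

\subsection{Equidistributed discs. Proof of Lemma \ref{lem:hom}}\label{sec:hom}
For $z\in\R^2$ and $b>0$ consider the measure
\[
M_{z,b}=b^{-1}\sum_{p\in P}\mathcal H^1|_{(p-z)/b}\otimes\delta_{u_p}\qquad\text{on }\R^2\times\mathbb S^1,
\]
where $\mathcal H^1$ is length. Its mass on $B_1\times\mathbb S^1$ is $b^{-2}\cM^P(b,z)$. For a measure $M$, let $M^{y,r}$ be the image of $r^{-2}M$ under the map $(x,u)\mapsto((x-y)/r,u)$. Then $(M_{z,b})^{y,r}=M_{z+by,\,rb}$.

Choose $z_k$ and $b_k\to\infty$ such that the restrictions of $M_{z_k,b_k}$ to $B_1\times\mathbb S^1$ converge weakly to a measure $M$ of mass $\pi\ell^-(P)$. For $\psi\in C(\mathbb S^1)$, project the measure $\psi(u)M$ onto $B_1$, and let $m_\psi$ be the density of its absolutely continuous part. By Lebesgue's differentiation theorem for measures, almost every interior point $y$ of $B_1$ satisfies
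\[
\lim_{r\to0}\int\phi(x)\psi(u)\,dM^{y,r}=m_\psi(y)\int\phi\,dx\qquad\text{for all }\phi\in C_c(\R^2).
\]
This holds simultaneously for all $\psi$ in a countable dense set containing $\psi=1$. Since $\int_{B_1}m_1\leq\pi\ell^-(P)$, we can choose such a point $y$ with $m_1(y)\leq\ell^-(P)$. Then $M^{y,r}$ converges vaguely, as $r\to0$, to $dx\otimes\mu$, where $\mu$ is a positive measure of mass $m_1(y)$.

By a diagonal argument, there are $r_n\to0$ and $k_n\to\infty$ such that $a_n=r_nb_{k_n}\to\infty$ and, with $x_n=z_{k_n}+b_{k_n}y$,
\[
M_{x_n,a_n}\longrightarrow dx\otimes\mu\qquad\text{vaguely}.
\]
We test this against $\Psi(u,\ip xu)\,\chi(\ip x{u'})$. Here $\Psi\in C_c(\mathbb S^1\times\R)$, the function $\chi\in C_c(\R)$ has integral $1$, and $u'$ is the rotation of $u$ by a right angle. Defining $s_{p,n}$ for all $p\in P$ as in the lemma, we obtain
\[
a_n^{-1}\sum_{p\in P}\Psi(u_p,s_{p,n})\longrightarrow\iint\Psi(u,s)\,d\mu(u)\,ds .
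\]
In particular, $P_n=\{p:|s_{p,n}|\leq1\}$ is finite for large $n$. The limit measure does not charge the set $\{|s|=1\}$, so the restrictions to $\mathbb S^1\times[-1,1]$ converge weakly. \qed

\begin{thebibliography}{99}

\bibitem{BHH} J.~Beardwood, J.~H. Halton, and J.~M. Hammersley. The shortest path through many points. \emph{Proc. Cambridge Philos. Soc.}, 55:299--327, 1959.

\bibitem{BLYZ} K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang, and G.~Zhang. The log-Brunn--Minkowski inequality. \emph{Adv. Math.}, 231:1974--1997, 2012.

\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb, and J.~M. Luttinger. A general rearrangement inequality for multiple integrals. \emph{J. Funct. Anal.}, 17:227--237, 1974.

\bibitem{Dr} J.~Draisma. A tropical approach to secant dimensions. \emph{J. Pure Appl. Algebra}, 212:349--363, 2008.

\bibitem{Du} M.~Dumnicki. Cutting diagram method for systems of plane curves with base points. \emph{Ann. Polon. Math.}, 90:131--143, 2007.

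\bibitem{EG} M.~Ehler and K.~Gr\"ochenig. Quantitative constraints for stable sampling on the sphere. arXiv:2601.04119, 2026.

\bibitem{GRUV} K.~Gr\"ochenig, J.~L. Romero, J.~Unnikrishnan, and M.~Vetterli. On minimal trajectories for mobile sampling of bandlimited fields. \emph{Appl. Comput. Harmon. Anal.}, 39:487--510, 2015. Numbering as in arXiv:1312.7794.

\bibitem{HH} R.~Hartshorne and A.~Hirschowitz. Droites en position g\'en\'erale dans l'espace projectif. In \emph{Algebraic Geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961, pages 169--188. Springer, 1982.

\bibitem{IP} A.~Iosevich and S.~Pedersen. How large are the spectral gaps? \emph{Pacific J. Math.}, 192:307--314, 2000.

\bibitem{JNR} P.~Jaming, F.~Negreira, and J.~L. Romero. The Nyquist sampling rate for spiraling curves. \emph{Appl. Comput. Harmon. Anal.}, 52:198--230, 2021.

\bibitem{JM} B.~Jaye and M.~Mitkovski. A sufficient condition for mobile sampling in terms of surface density. \emph{Appl. Comput. Harmon. Anal.}, 61:57--74, 2022.

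\bibitem{JMV} B.~Jaye, M.~Mitkovski, and M.~N. Vempati. A sharp sufficient condition for mobile sampling in terms of surface density. arXiv:2308.13509, 2023.

\bibitem{Ku} S.~Kunis. Positive quadrature and mobile sampling of multivariate trigonometric polynomials. arXiv:2608.11915, 2026.

\bibitem{La} H.~J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.}, 117:37--52, 1967.

\bibitem{OAI} OpenAI. The logarithmic Brunn--Minkowski conjecture. Preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{RUZ} A.~Rashkovskii, A.~Ulanovskii, and I.~Zlotnikov. On 2-dimensional mobile sampling. \emph{Appl. Comput. Harmon. Anal.}, 62:1--23, 2023.

\bibitem{Sa} C.~Saroglou. Remarks on the conjectured log-Brunn--Minkowski inequality. \emph{Geom. Dedicata}, 177:353--365, 2015.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}, volume A. Springer, 2003.

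\bibitem{UV} J.~Unnikrishnan and M.~Vetterli. Sampling high-dimensional bandlimited fields on low-dimensional manifolds. \emph{IEEE Trans. Inform. Theory}, 59:2103--2127, 2013.

\bibitem{VB} R.~Venkataramani and Y.~Bresler. Perfect reconstruction formulas and bounds on aliasing error in sub-Nyquist nonuniform sampling of multiband signals. \emph{IEEE Trans. Inform. Theory}, 46:2173--2183, 2000.

\end{thebibliography}

\end{document}
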